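\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ci}{{\mathcal C_\infty}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\Hb}{\overline H}
\newcommand{\uh}{u_{\mathrm{hom}}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
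\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Uniform homogenization on continuum percolation clusters]{Hamilton--Jacobi--Bellman Equations on Continuum Percolation Clusters: Uniform Homogenization and Sharp Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35F21, 49L25, 60F10, 82B43}
\keywords{Stochastic homogenization, continuum percolation, degenerate diffusion}

\begin{abstract}
We consider controlled diffusions on the infinite cluster of a continuum percolation model. The diffusion matrix degenerates at the boundary, and the Hamiltonian grows with exponent $\alpha>1$. We prove that the rescaled value functions converge almost surely, locally uniformly on the whole cluster, when a weighted chemical distance grows at most linearly. For the supercritical Boolean model with diffusivity comparable to the distance to the boundary, this convergence holds for all admissible coefficients if and only if $\alpha>\frac{2d+4}{d+4}$ in dimension $d\ge3$, or $\alpha\ge\frac43$ in dimension two. For $\alpha>2$ we also find the critical moment of an additional random degeneracy: any order above $d/2$ suffices, while at order $d/2$ even $L^1$ convergence can fail. The last example shows that the $L^p$ theorem of Bazaes, Mielke and Mukherjee needs a stronger hypothesis than the one stated there.
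\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Homogenization of convex viscous Hamilton--Jacobi equations in stationary ergodic media on $\R^d$ is due to Kosygina, Rezakhanlou and Varadhan \cite{KRV} and to Lions and Souganidis \cite{LS}. Hamiltonians that are not uniformly coercive were treated in \cite{AS,AT}. In the quadratic case the result amounts to a quenched large deviation principle, as in Sznitman's work \cite{Sz}. For random walks on lattice percolation clusters, see \cite{BMO}.

Bazaes, Mielke and Mukherjee \cite{BMM,BMM2} posed the problem on a continuum percolation cluster, with a diffusion matrix $a$ that vanishes at the boundary. Theorem 2.1 of \cite{BMM} asserts convergence in $L^p$, averaged over the cluster. Its hypotheses include growth of the Hamiltonian with exponent $\alpha>2$, the FKG inequality and exponential connectivity estimates. They also include a negative moment, of some order $\chi<1$, of the smallest eigenvalue of $a$. We ask whether the averaging is needed, how small $\alpha$ can be, and which moment is the right one.

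\subsection{Outline of the results}
Let $\Ci$ be the infinite cluster. Write $\langle p,q\rangle_a=p\cdot aq$, $\|p\|_a^2=\langle p,p\rangle_a$ and $\cL=\dv(a\nabla\,\cdot\,)$. As in \cite{BMM}, the state process is
\begin{equation}\label{sde}
dX_s=\sigma(X_s)\,d\mathsf B_s+(\dv a)(X_s)\,ds+a(X_s)c(s)\,ds,\qquad X_0=x\in\Ci .
\end{equation}
Here $a=\frac12\sigma^2$, $\mathsf B$ is a Brownian motion, and the control $c$ is progressively measurable and square integrable. With $L(x,q)=\sup_p[\langle p,q\rangle_a-H(x,p)]$ and $f_\eps=\eps^{-1}f(\eps\,\cdot)$, set
\[
S_tg(x)=\sup_cE\Big[g(X_t)-\int_0^tL(X_s,c(s))\,ds\Big],\qquad u_\eps(t,x)=\eps\,(S_{t/\eps}f_\eps)(x/\eps).
\]
The associated equation\footnote{In \cite{BMM} the equation is written with a factor $\frac12$ in the second order term. Rescaling $a$ passes between the two conventions and affects none of our hypotheses.} is $\partial_tu_\eps=\eps\dv(a(\frac x\eps)\nabla u_\eps)+H(\frac x\eps,\nabla u_\eps)$ in $\eps\Ci$, with $u_\eps(0,\cdot)=f$.

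Theorem \ref{main} gives uniform convergence of $u_\eps$ on $D(\eps,R)=\eps\Ci\cap B_R$, up to the boundary of the cluster. Its only quantitative hypothesis on the geometry is condition (G) below. For power-law degeneracy in the regime of \cite{BMM}, this condition is also necessary (Corollary \ref{iff}). Theorems \ref{range} and \ref{moment} give the exact range of $\alpha$ and the critical moment for the Boolean model.

\subsection{Continuum percolation and assumptions}
Let $d\ge2$. Let $\P$ be a law on locally finite sets $\omega\subset\R^d$, and put $\tau_x\omega=\omega-x$.
\begin{enumerate}
\item[\textbf{(P)}] $\P$ is stationary and ergodic. Almost surely $\bigcup_{y\in\omega}B_{1/2}(y)$ has exactly one unbounded component $\Ci$.
\end{enumerate}
Almost sure statements refer to $\P$, so they also hold under $\P_0=\P(\,\cdot\mid0\in\Ci)$. The points of $\omega\cap\Ci$ are called \emph{centres}. A \emph{chain} is a sequence of centres with consecutive distances less than one. We write $d_\omega$ for the intrinsic distance in $\Ci$, and
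\[
\varrho(x)=\min\{\tfrac12,\dist(x,\R^d\setminus\Ci)\}.
\]
The \emph{Boolean model} is the case where $\P$ is Poisson, with any supercritical intensity.

\subsection{Assumptions on the HJB equation}
Fix $\alpha>1$ and let $\alpha'=\alpha/(\alpha-1)$. The constants below are deterministic.
\begin{enumerate}
\item[\textbf{(A)}] The symmetric matrix field $a$ is stationary, bounded and Lipschitz on $\R^d$. It is positive definite in $\Ci$ and zero elsewhere, and $\dv a$ is locally Lipschitz in $\Ci$.
\item[\textbf{(H)}] $H$ is stationary, continuous on $\Ci\times\R^d$ and convex in $p$, and
\[
C^{-1}\|p\|_a^\alpha-C\le H(x,p)\le C\|p\|_a^\alpha+C .
\]
\item[\textbf{(E)}] For some $\beta\in[1,2)$, the field
\[
\Lambda(x)=\inf\{\lambda\ge1:\ a\ge\lambda^{-2}\varrho^\beta\,\Id\text{ on }B_6(x)\}
\]
is finite. If $\alpha\le2$, it is bounded.
\end{enumerate}
It follows that $|a|\le C\varrho$, and that $L$ is continuous and obeys the bounds in (H) with exponent $\alpha'$. Define
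\[
\nu=\frac\beta2+\frac1{2(\alpha-1)},\qquad \D(y,y')=\inf_\gamma\int_\gamma\Lambda\,\varrho^{-\nu}\,ds ,
\]
where $\gamma$ runs over paths in $\Ci$ from $y$ to $y'$.
\begin{enumerate}
\item[\textbf{(G)}] Almost surely, for one (hence every) centre $y$, we have $\sup_{y'}\D(y,y')/(1+|y-y'|)<\infty$. The supremum is over centres $y'$.
\end{enumerate}
No integrability of this supremum is assumed.

\section{Main results and proof outline}

\subsection{Main results}
Let $\mathcal G$ be the class of stationary fields $G$ with $\E_0\|G\|_a^\alpha<\infty$ that almost surely have a potential $V\in W^{1,\alpha}_{\rm loc}(\Ci)$, $\nabla V=G$, satisfying $\essinf(V+\eta|x|)>-\infty$ for every $\eta>0$.

\begin{theorem}\label{main}
Assume (P), (A), (H), (E) and (G). There is a deterministic convex function $\Hb$, with $C^{-1}|\theta|^\alpha-C\le\Hb(\theta)\le C|\theta|^\alpha+C$, such that almost surely, for every uniformly continuous $f$ and all $T,R>0$,
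\begin{equation}\label{conv}
\lim_{\eps\to0}\ \sup_{0\le t\le T}\ \sup_{x\in D(\eps,R)}|u_\eps(t,x)-\uh(t,x)|=0 .
\end{equation}
Here $\uh$ is the viscosity solution of $\partial_t\uh=\Hb(\nabla\uh)$, $\uh(0,\cdot)=f$. That is,
\[
\uh(t,x)=\sup_y\Big[f(y)-t\,\mathcal I\Big(\frac{y-x}t\Big)\Big],\qquad \mathcal I(y)=\sup_\theta\,[\theta\cdot y-\Hb(\theta)].
\]
Moreover,
\begin{equation}\label{var}
\Hb(\theta)=\min_{G\in\mathcal G}\ \esssup_{\P_0}\big[\dv(a(\theta+G))+H(\theta+G)\big],
\end{equation}
where $\esssup$ means the least constant that bounds the bracket in the sense of distributions on $\Ci$, almost surely.
\end{theorem}

We say that the problem \emph{homogenizes uniformly} if \eqref{conv} holds almost surely for some deterministic, convex and superlinear $\Hb$.

\begin{cor}\label{iff}
Assume (P), (A), (H) and (E), with $\Lambda$ bounded and $\nu<1$. The problem homogenizes uniformly if and only if, almost surely, $d_\omega(y,x)=O(|x|)$ as $|x|\to\infty$ in $\Ci$, for each centre $y$.
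\end{cor}

\begin{theorem}[Range of exponents]\label{range}
In the Boolean model, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The problem homogenizes uniformly for every $a$ that satisfies (A) and $a\ge c\varrho\,\Id$ for some $c>0$, and every $H$ that satisfies (H).
\item Either $d\ge3$ and $\alpha>\dfrac{2d+4}{d+4}$, or $d=2$ and $\alpha\ge\dfrac43$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Critical moment]\label{moment}
Consider the Boolean model and let $\alpha>2$.
\begin{enumerate}[label=(\alph*)]
\item Assume (A), (H) and (E), with $\nu\le1$. If $\E\Lambda(0)^q<\infty$ for some $q>d$, the problem homogenizes uniformly.
\item There are $a$ and $H$ satisfying (A), (H) and (E), with $\beta=1$ and $\E\Lambda(0)^d<\infty$, for which the following holds. For $f=0$, almost surely, $u_\eps(1,\cdot)$ does not converge in $L^1(D(\eps,1))$ to any function. These coefficients also satisfy assumptions (A1), (A2), (H1) and (H2) of \cite{BMM}.
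\end{enumerate}
\end{theorem}

The eigenvalue bound in (E) is $\Lambda^{-2}$, so $q=d$ corresponds to a negative moment of order $d/2$.

\begin{remark}[Comparison with \cite{BMM}]
The percolation assumptions of \cite{BMM} are verified for the Boolean model in \cite{BMM2}. Theorem \ref{moment}(b) therefore shows that \cite[Theorem 2.1]{BMM} does not hold in the stated generality. In Section 6.1 of that paper, a mollification of a field in $L^{1+\delta}(\P_0)$ is treated as bounded, which it need not be.

Suppose, however, that the smallest eigenvalue of $a$ is comparable to $\varrho^\beta$, as in the example given there. Their (A2) and (P6) then force $\beta<2/\alpha'$ and $\alpha>2$, hence $\nu<1$. Their (P4)(a) and Campbell's formula give $d_\omega(y,x)=O(|x|)$. So Corollary \ref{iff} proves their convergence statement in this case, with uniform in place of $L^p$ convergence. It does not use FKG, (P4)(b), or Lipschitz continuity of $H$. The uniform statement is compatible with \cite[Remark 2]{BMM}, which concerns an extension of $u_\eps$ into the holes.
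\end{remark}

\begin{remark}[Quenched large deviations]
Theorem \ref{range} covers $\alpha=2$ in every dimension, a case excluded by (A2) of \cite{BMM}. Let $b$ be stationary, bounded and locally Lipschitz, and take $H=\|p\|_a^2+\langle b,p\rangle_a$. Then $S_tf=\log E\,e^{f(X_t)}$, where $X$ has generator $\cL+\langle b,\nabla\,\cdot\,\rangle_a$. By Bryc's theorem, \eqref{conv} gives a quenched large deviation principle for $X_t/t$ with rate $\mathcal I$.
\end{remark}

\begin{remark}[What is not proved]
We do not know whether $L^p$ convergence survives outside the range in Theorem \ref{range}, or whether $\Lambda$ may be unbounded when $\alpha\le2$. We do not consider the dual formula of \cite{BMM} in terms of invariant densities.
\end{remark}

\subsection{Ingredients of the proof}
The argument of \cite{BMM} follows the min--max method of \cite{KRV}. We compare each supersolution with a Lipschitz function on all of $\R^d$, and then use subadditivity.

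\smallskip\noindent{\it Estimates up to the boundary.} The coercive term bounds the energy of a supersolution on a sublevel set by the volume of a slightly larger one. This gives a De Giorgi iteration whose constant is linear in $\Lambda$ and does not see narrow necks. Necks only affect the differences between averages over balls, and these are bounded by $\D$. Energy estimates of this type appear in \cite{DP}. For Moser iteration in degenerate random media, see \cite{CD}.

\smallskip\noindent{\it Lower and upper bound.} We define $\Hb$ through the largest space-time increment of a solution. This is a variant of the maximal subsolutions of \cite{AS,AT}, and the use of exposed points comes from the same circle of ideas. The corrector in \eqref{var} is a weak limit, as in \cite{KRV,LS}. For $\alpha\le2$, supersolutions can have upward spikes. An entropy inequality shows that an optimal path cannot stay in them.

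\smallskip\noindent{\it Counterexamples.} For small $\alpha$, a ball attached by a narrow neck traps the process for a macroscopic time. At the critical moment, rare pockets of slow diffusion carry a reward that can be collected only once. Rare structures on separated scales were used for nonconvex equations in \cite{Zi}. The exponent $d$ is the one in Boivin's shape theorem \cite{Bo}.

\smallskip\noindent{\bf Roadmap.} Section \ref{s:est} contains the a priori estimates. Sections \ref{s:low} and \ref{s:up} prove Theorem \ref{main}. Section \ref{s:geo} verifies (G) and proves Corollary \ref{iff}. Section \ref{s:cex} contains the counterexamples.

\section{A priori estimates on the cluster}\label{s:est}

We assume (P), (A), (H) and (E). Condition (G) first enters in Section \ref{s:env}. Spatial integrals are taken over $\Ci$.

\subsection{The control semigroup}
Let $\zeta_j=\min\{1,\log_+(j^2\varrho)/\log j\}$. A bounded set meets finitely many balls, so $|\{0<\varrho<r\}\cap B_R|\le C(R,\omega)r$. Since $|a|\le C\varrho$,
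\begin{equation}\label{cap}
\int_{B_R}\|\nabla\zeta_j\|_a^2\to0\qquad\text{as }j\to\infty .
\end{equation}
The solution of \eqref{sde} never leaves $\Ci$ \cite[Theorem 2.1]{BMM2}. This also follows from \eqref{cap}. Indeed, let $\tau$ be the lifetime for $c=0$. Then $v(x)=E_xe^{-\tau}$ solves $\cL v=v$. Testing with $v\phi^2\zeta_j^2$ gives $\int v^2\phi^2\le\int v^2\|\nabla\phi\|_a^2$, and the choice $\phi=e^{-\eta|x|}$ with small $\eta$ gives $v=0$. Girsanov's theorem handles general $c$.

With $I_t=E\int_0^t\|c\|_a^{\alpha'}ds$, the Burkholder and H\"older inequalities give
\begin{equation}\label{mom}
\Big(E\sup_{s\le t}|X_s-x|^{\alpha'}\Big)^{1/\alpha'}\le C\big(\sqrt t+t+t^{1/\alpha}I_t^{1/\alpha'}\big).
\end{equation}

Let $\mathcal X$ be the set of lower semicontinuous functions on $\Ci$ with at most linear growth. Call a control \emph{simple} if it takes finitely many values and is constant between finitely many deterministic times. A control of finite cost can be switched off when $X$ leaves a large compact subset of $\Ci$, and then approximated in $L^{\alpha'}$ by simple controls. By \eqref{mom} and the stability of \eqref{sde}, simple controls suffice in the definition of $S_tg$ for continuous $g\in\mathcal X$. By monotone approximation they suffice for all $g\in\mathcal X$.

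Hence $S_t$ preserves $\mathcal X$, and the standard conditioning and concatenation argument gives the dynamic programming principle $S_{t+s}=S_tS_s$; see \cite[Chapter 3]{Kr}. The operators $S_t$ are monotone and convex, and they commute with the addition of constants.

\begin{lemma}\label{loc}
Let $t,N\ge1$, and let $g\in\mathcal X$ satisfy $|g(z)|\le K(t+|z-x|)$. Every control that is optimal for $S_tg(x)$ up to an error $1$ has $I_t\le C_Kt$. If $g'\in\mathcal X$ satisfies $g'(z)\ge-K(t+|z-x|)$, and $g\le g'$ on $B_{Nt}(x)$, then
\[
S_tg(x)\le S_tg'(x)+C_KN^{1-\alpha'}t+1 .
\]
\end{lemma}
\begin{proof}
Comparison with $c=0$ and \eqref{mom} give $I_t\le C_K(t+t^{1/\alpha}I_t^{1/\alpha'})$, so $I_t\le C_Kt$. For such a control, \eqref{mom} gives $E[|X_t-x|;|X_t-x|\ge Nt]\le C_KN^{1-\alpha'}t$.
\end{proof}

For $M\ge1$, call $w\in\mathcal X$ an \emph{$M$-supersolution} if $S_hw\le w+Mh$ for all $h>0$. Let
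\[
\cF_k=\{f\in C^2(\R^d):|\nabla f|\le k,\ |D^2f|\le k\}.
\]
It\^o's formula gives $|S_hf-f|\le M_kh$ for $f\in\cF_k$. Thus $S_tf$ is $M_k$-Lipschitz in $t$ and is an $M_k$-supersolution for each $t$.

\begin{lemma}\label{weak}
An $M$-supersolution $w$ lies in $H^1_{\rm loc}(\Ci)$ and satisfies $w(x)\ge\operatorname{ess\,lim\,inf}_{z\to x}w(z)$. For $0\le\phi\in C_c^\infty(\Ci)$,
\[
\int\phi H(\cdot,\nabla w)-\langle\nabla w,\nabla\phi\rangle_a\ \le\ \liminf_{h\to0}\frac1h\int\phi\,(S_hw-w)\ \le\ M\int\phi .
\]
\end{lemma}
\begin{proof}
For $b\in C_c^\infty(\Ci;\R^d)$, let $P^b_t$ be the transition semigroup under the feedback control $b(X)$. Then $S_hw\ge P_h^bw-\int_0^hP^b_sL(\cdot,b)\,ds$.

In particular $P^0_hw\le w+Ch$. This proves the pointwise claim, since $P_h^0(x,\cdot)$ has a density and concentrates at $x$. It also shows that $w_h=h^{-1}\int_0^hP^0_sw\,ds$ satisfies $\cL w_h\le C$. The $w_h$ are locally bounded and tend to $w$ in $L^1_{\rm loc}$, so Caccioppoli's inequality gives $w\in H^1_{\rm loc}$.

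Finally, $P_s^bw$ solves the backward equation and tends to $w$ in $L^1_{\rm loc}$ as $s\to0$. The lower limit is therefore at least $\int\phi\,(\langle b,\nabla w\rangle_a-L(\cdot,b))-\langle\nabla w,\nabla\phi\rangle_a$. Take the supremum over $b$.
\end{proof}

\subsection{Energy and oscillation}
In the next lemma $\phi$ need not vanish on $\partial\Ci$.

\begin{lemma}\label{energy}
Let $w$ be an $M$-supersolution, and let $\phi\ge0$ be Lipschitz with compact support in $\R^d$. Put $\Theta=M\phi^{\alpha'}+\|\nabla\phi\|_a^{\alpha'}$. For $l\in\R$ and $b>0$,
\begin{equation}\label{en}
\int\phi^{\alpha'}\|\nabla w\|_a^\alpha\le C\int\Theta,\qquad\int_{\{w<l\}}\phi^{\alpha'}\|\nabla w\|_a^\alpha\le C\int_{\{w<l+b\}}\Theta .
\end{equation}
If $\alpha>2$ and $m=\alpha/(\alpha-2)$, then also
\begin{equation}\label{en+}
\int_{\{w>l\}}\phi^{\alpha'}\|\nabla w\|_a^\alpha\le C(1+b^{-m})\int_{\{w>l-b\}}\Theta .
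\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{weak}, $\cL w+C^{-1}\|\nabla w\|_a^\alpha\le CM$ weakly. As $w$ is bounded on bounded sets, Caccioppoli's inequality with cutoff $\phi\zeta_j$ and \eqref{cap} show that $\|\nabla w\|_a\in L^2(\Ci\cap B_R)$ for every $R$.

Now test with $g(w)\phi^{\alpha'}\zeta_j^2$, where $0\le g\le1$ is Lipschitz. The term containing $\nabla\zeta_j$ tends to zero by \eqref{cap}. Young's inequality absorbs the term containing $\nabla\phi$, because $(\alpha'-1)\alpha=\alpha'$. This leaves
\[
\int g(w)\phi^{\alpha'}\|\nabla w\|_a^\alpha\le C\int g(w)\Theta+C\int g'(w)_+\,\phi^{\alpha'}\|\nabla w\|_a^2 .
\]
The choice $g=1$, and a nonincreasing $g$ that falls from $1$ to $0$ on $[l,l+b]$, give \eqref{en}. For \eqref{en+} take $g(s)=\min\{(s-l+b)_+/b,1\}^m$. Then $(g')^mg^{1-m}\le(m/b)^m$, so $g'\|p\|_a^2\le\eta g\|p\|_a^\alpha+C_\eta b^{-m}1_{\{g>0\}}$ for any $\eta>0$.
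\end{proof}

Let $\bar w(z)$ be the mean of $w$ over $B_{\varrho(z)/2}(z)$. For a centre $y$ this is the mean over $B_{1/4}(y)$.

\begin{lemma}\label{avg}
If $w$ is an $M$-supersolution, then $|\bar w(y)-\bar w(y')|\le CM^{1/\alpha}\D(y,y')$.
\end{lemma}
\begin{proof}
Use \eqref{en} with a cutoff between $B_{\varrho(z)/2}(z)$ and $B_{\varrho(z)}(z)$, for which $\|\nabla\phi\|_a\le C\varrho(z)^{-1/2}$. The mean of $\|\nabla w\|_a$ over the smaller ball is then at most $CM^{1/\alpha}\varrho(z)^{-1/(2\alpha-2)}$. By (E), the mean of $|\nabla w|$ is at most $CM^{1/\alpha}\Lambda(z)\varrho(z)^{-\nu}$. Twice this mean bounds the local Lipschitz constant of $\bar w$ at $z$. Integrate along a path.
\end{proof}

Let $y$ be a centre and $x\in B_{1/2}(y)$. On the convex hull of $x$ and $B_{1/4}(y)$ we have $\varrho(z)\ge|z-x|/3$. Integration along segments gives, for $v\in W^{1,1}_{\rm loc}(\Ci)$ and almost every such $x$,
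\begin{equation}\label{pot}
|v(x)-\bar v(y)|\le C\int_{B_1(x)}|x-z|^{1-\beta/2-d}\,\varrho(z)^{\beta/2}|\nabla v(z)|\,dz .
\end{equation}
Since $\beta<2$, the kernel lies in $L^\kappa(B_1)$ for some $\kappa>1$. Also $|\bar v(y)|\le C\int_{B_1(x)}|v|$. Young's convolution inequality yields
\begin{equation}\label{sob}
\|v\|_{L^{\kappa r}(\Ci)}\le C\big\|\varrho^{\beta/2}|\nabla v|+|v|\big\|_{L^r(\Ci)},\qquad r=1,2,
\end{equation}
with $C$ and $\kappa$ depending only on $d$ and $\beta$.

\begin{lemma}\label{dg}
Let $x_0\in\Ci$ and $\lambda\ge1$, and suppose $a\ge\lambda^{-2}\varrho^\beta\Id$ on $B_5(x_0)$. Let $w$ be an $M$-supersolution. Let $m_-$ and $m_+$ be the minimum and the maximum of $\bar w$ over the centres in $B_3(x_0)$. Then
\begin{equation}\label{L1}
\int_{B_2(x_0)}(m_--w)_++(w-m_+)_+\le C_M\lambda ,
\end{equation}
and $w\ge m_--C_M\lambda$ on $\Ci\cap B_1(x_0)$. If $\alpha>2$, then also $w\le m_++C_M\lambda$ there.
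\end{lemma}
\begin{proof}
By \eqref{en}, $\int_{B_3(x_0)}\|\nabla w\|_a\le C$. Integrating \eqref{pot} in $x$ gives \eqref{L1}.

Fix $\Delta\ge\lambda$, and put
\[
r_j=1+2^{-j},\qquad l_j=m_--(2-2^{-j})\Delta,\qquad A_j=|\{w<l_j\}\cap\Ci\cap B_{r_j}(x_0)|.
\]
Let $\phi$ be a cutoff between the balls of radii $r_{j+1}$ and $r_j$. Let $b=2^{-j-2}\Delta$ and $v=\min\{(l_j-b-w)_+,b\}$, so that $v=b$ on $\{w<l_{j+1}\}$. By \eqref{en} and H\"older's inequality, $\int\phi^{\alpha'}\|\nabla v\|_a\le C^{j+1}A_j$. Applying \eqref{sob} with $r=1$ to $v\phi^{\alpha'}$, we get
\[
b\,A_{j+1}^{1/\kappa}\le C^{j+1}(\lambda+b)A_j .
\]
Since $\lambda\le2^{j+2}b$, this gives $A_{j+1}\le C^{j+1}A_j^\kappa$, with $C$ independent of $\lambda$ and $\Delta$. So $A_j\to0$ if $A_0$ is below a fixed threshold. By \eqref{L1}, $A_0\le C\lambda/\Delta$, and we can take $\Delta=C_M\lambda$. This proves the lower bound almost everywhere, and Lemma \ref{weak} extends it to every point.

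For $\alpha>2$, run the same iteration for $-w$ using \eqref{en+}. The extra factor $b^{-m}$ is at most $2^{(j+2)m}$. Lower semicontinuity extends the upper bound to every point.
\end{proof}

\subsection{The Lipschitz envelope}\label{s:env}
Assume (G). Let $\mathsf A$ be the set of centres $y$ such that $\D(y,y')\le K(1+|y-y'|)$ for all centres $y'$. Fix $K$ so large that this stationary set is almost surely nonempty. By the ergodic theorem, the locally bounded function
\[
\fr(x)=1+\dist(x,\mathsf A\setminus B_3(x))
\]
is $o(|x|)$ as $|x|\to\infty$.

By Lemma \ref{avg} there is $K_M$ such that every $M$-supersolution satisfies $|\bar w(y)-\bar w(y')|\le K_M(1+|y-y'|)$ for $y\in\mathsf A$ and all centres $y'$. We use McShane's extension formula,
\[
\hat w(x)=\min_{y\in\mathsf A}\big[\bar w(y)+2K_M|x-y|\big],\qquad x\in\R^d .
\]
The minimum is attained in a bounded set that does not depend on $w$. The function $\hat w$ is $2K_M$-Lipschitz, and the triangle inequality gives
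\begin{equation}\label{hat}
|\hat w(x)-\bar w(y')|\le C_M\big(1+|x-y'|+\dist(x,\mathsf A)\big)\quad\text{for every centre }y'.
\end{equation}

\begin{prop}\label{env}
For every $M$-supersolution $w$ and every $x\in\Ci$,
\[
w(x)\ge\hat w(x)-C_M\fr(x),\qquad\int_{B_1(x)}|w-\hat w|\le C_M\fr(x).
\]
If $\alpha>2$, then also $w(x)\le\hat w(x)+C_M\fr(x)$.
\end{prop}
\begin{proof}
Let $y$ be a centre with $x\in B_{1/2}(y)$, and let $y''$ be the point of $\mathsf A\setminus B_3(x)$ nearest to $x$. Any path from $y$ to $y''$ has length at least one inside $B_1(y)$. Hence $\lambda:=\inf_{B_1(y)}\Lambda\le\D(y,y'')\le C\fr(x)$. Lemma \ref{dg} applies at $x_0=y$ with this $\lambda$, and $|m_\pm-\hat w(x)|\le C_M\fr(x)$ by \eqref{hat}.
\end{proof}

\section{The effective Hamiltonian and the lower bound}\label{s:low}

We write $z=(t,x)$ for points of $\R^{1+d}$.

\begin{lemma}\label{shape}
Let $\Gamma(z,z',\omega)$ be Lipschitz in $(z,z')$ with a deterministic constant. Suppose that it vanishes for $z=z'$, obeys the triangle inequality, and satisfies $\Gamma(z+(s,x),z'+(s,x),\omega)=\Gamma(z,z',\tau_x\omega)$. Then $\bar\Gamma(e)=\lim_nn^{-1}\E\Gamma(0,ne)$ is the support function of a compact convex set. Almost surely $\eps\Gamma(z/\eps,z'/\eps)\to\bar\Gamma(z'-z)$ locally uniformly.
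\end{lemma}
\begin{proof}
For rational $e$, the subadditive ergodic theorem gives convergence of $n^{-1}\Gamma(0,ne)$. By the Lipschitz bound the limit is translation invariant, hence deterministic, and the convergence holds locally uniformly in $e\in\R^{1+d}$. The limit is subadditive and positively homogeneous.

By Egorov's theorem, this convergence is uniform on an event of positive probability. By the ergodic theorem, each $x$ is within distance $o(|x|)$ of a point $x'$ for which $\tau_{x'}\omega$ lies in that event. The Lipschitz bound then gives uniformity in the base point.
\end{proof}

For $f\in\cF_k$, put $u^f(t)=S_tf$ for $t\ge0$ and $u^f(t)=f+M_kt$ for $t<0$. Then $S_hu^f(t)\le u^f(t+h)$ for all $t\in\R$, and every $u^f(t)$ is an $M_k$-supersolution. The envelopes $\hat u^f(t,x)$ are uniformly Lipschitz on $\R^{1+d}$. Define
\[
\Gamma_k\big((t,x),(t',x')\big)=\sup\big\{\hat u^f(s+t',x')-\hat u^f(s+t,x):\ f\in\cF_k,\ s\in\R\big\}.
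\]
By Lemma \ref{loc}, a countable family of pairs $(f,s)$ gives the same supremum, so $\Gamma_k$ is measurable. It satisfies the hypotheses of Lemma \ref{shape}. Let $\cK_k$ be the compact convex set with support function $\bar\Gamma_k$, and set
\[
\cK=\operatorname{conv}\bigcup_{k\in\mathbb N}\cK_k,\qquad\Hb(\theta)=\inf\{\mu:(\mu,\theta)\in\cK\}.
\]
The function $\Hb$ is convex and deterministic. From now on we fix $\omega$ for which the conclusion of Lemma \ref{shape} holds for every $\Gamma_k$.

Let $f\in\cF_k$ and $\eps\le1$. Then $f_\eps\in\cF_k$, so the functions $\hat u_\eps(z)=\eps\,\hat u^{f_\eps}(z/\eps)$ are equi-Lipschitz. By \eqref{hat}, $\hat u_\eps(t,\cdot)\to f+M_kt$ for $t\le0$. Let $\bar u$ be any locally uniform subsequential limit of $\hat u_\eps$.

\begin{prop}\label{low}
We have $\partial_t\bar u\ge\Hb(\nabla\bar u)$ almost everywhere, and $\Hb<\infty$ on $\R^d$.
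\end{prop}
\begin{proof}
The definition of $\Gamma_k$ and Lemma \ref{shape} give $\bar u(z')-\bar u(z)\le\bar\Gamma_k(z'-z)$. So $(\partial_t\bar u,\nabla\bar u)\in\cK_k$ wherever $\bar u$ is differentiable. Taking $f=\theta\cdot x$, $k\ge|\theta|$ and $t<0$ shows that $(M_k,\theta)\in\cK$.
\end{proof}

\section{Upper bound and proof of Theorem \ref{main}}\label{s:up}

\subsection{Solutions are close to their envelopes}

\begin{prop}\label{spike}
For $f\in\cF_k$, we have $u_\eps-\hat u_\eps\to0$ uniformly on $[0,T]\times D(\eps,R)$.
\end{prop}
\begin{proof}
By Proposition \ref{env}, only the upper bound for $\alpha\le2$ remains. In that case $\Lambda$ is bounded, so \eqref{sob} with $r=2$ is a Sobolev inequality for the Dirichlet form of $\cL$. By \cite[Section 2.4]{Da}, the uncontrolled process has a bounded transition density at time one:
\begin{equation}\label{hk}
p_1(x,x')\le C\qquad\text{for all }x,x'\in\Ci .
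\end{equation}

Assume $f(0)=0$. Write $n=1/\eps$ and $u=u^{f_\eps}$, and fix $\delta\in(0,1)$. Constants may depend on $k$, $T$ and $R$, but not on $\delta$. Let $x\in\Ci\cap B_{Rn}$. For $t\le\delta n$, both $u(t,x)$ and $\hat u(t,x)$ are within $C\delta n+o(n)$ of $f_\eps(x)$.

Let $\delta n\le t\le Tn$, and take a simple control that is optimal for $u(t,x)$ up to an error $1$. Lemma \ref{loc} gives $I_t\le Cn$. Since $\alpha'\ge2$, there is an integer $s\in[1,\delta n]$ with
\begin{equation}\label{ent}
E\int_{s-1}^s\|c\|_a^2\le C/\delta .
\end{equation}
Condition at time $s$, and use $L\ge-C$ and the Lipschitz bound in time. This gives $u(t,x)\le E\,u(t,X_s)+C\delta n$. By \eqref{mom}, $E|X_s-x|\le C\delta^{1/\alpha}n$. Let
\[
\mathcal B=\{x'\in\Ci\cap B_n(x):u(t,x')>\hat u(t,x')+\delta n\}.
\]
Both $|u(t,x')|$ and $|\hat u(t,x')|$ are at most $C(n+|x'-x|)$. Therefore
\begin{equation}\label{sp}
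u(t,x)\le\hat u(t,x)+C\delta^{1/\alpha}n+Cn\,P(X_s\in\mathcal B).
\end{equation}

By the integral bound in Proposition \ref{env}, $\sup_{x'}|\mathcal B\cap B_1(x')|\le o(n)/(\delta n)$. Together with \eqref{hk} and \eqref{mom}, this shows that $\pi_n:=\sup_{x'}P^0_1(x',\mathcal B)\to0$, uniformly in $(t,x)$.

Compare the law of $X$ on $[0,s]$ with the law obtained by switching off the control at time $s-1$. By Girsanov's theorem and \eqref{ent}, the relative entropy is at most $C/\delta$. The entropy inequality gives
\[
P(X_s\in\mathcal B)\le\frac{\log2+C/\delta}{\log(1/\pi_n)}\to0 .
\]
Let $n\to\infty$ and then $\delta\to0$ in \eqref{sp}.
\end{proof}

\subsection{Supersolutions above a plane}

\begin{lemma}\label{plane}
Let $\mathbf p\in\cK$ and $z_0=(t_0,x_0)$, and let $y_\eps$ be the centre nearest to $x_0/\eps$. There is $C_{\mathbf p}$ with the following property. For each $\eta>0$ and all small $\eps$, there are functions $W(t)\in\mathcal X$, $t\in\R$, such that $S_hW(t)\le W(t+h)$ and $\eps\overline{W(t_0/\eps)}(y_\eps)\le\eta$, and such that on $\R\times\eps\Ci$
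\[
\eps W(z/\eps)\ge\begin{cases}\mathbf p\cdot(z-z_0)-\eta,&|z-z_0|\le1,\\-C_{\mathbf p}|z-z_0|,&|z-z_0|>1.\end{cases}
\]
\end{lemma}
\begin{proof}
First let $\mathbf p$ be an exposed point of $\cK_k$. Then $\bar\Gamma_k$ is differentiable at some $e$, with gradient $\mathbf p$. By homogeneity, for large $N$,
\[
\bar\Gamma_k(Ne)-\bar\Gamma_k(Ne-v)\ge\mathbf p\cdot v-\eta/2\qquad\text{for }|v|\le1 .
\]
Put $z_1=z_0+Ne$. By the definition of $\Gamma_k$, there is $W=u^f(s+\cdot)+\mathrm{const}$ with $f\in\cF_k$ such that $\hat W(z_0/\eps)=0$ and $\hat W(z_1/\eps)\ge\Gamma_k(z_0/\eps,z_1/\eps)-1$. For every $z$,
\[
\hat W(z/\eps)\ge\Gamma_k(z_0/\eps,z_1/\eps)-\Gamma_k(z/\eps,z_1/\eps)-1 .
\]
Lemma \ref{shape} and Proposition \ref{env} give the lower bound for $|z-z_0|\le1$. The bound for $|z-z_0|>1$ follows from the Lipschitz constant of $\hat W$, which depends only on $k$. The bound at $y_\eps$ follows from \eqref{hat}.

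All the required properties pass to convex combinations, since $S_h$ is convex. By Straszewicz's theorem, $\cK_k$ is the closed convex hull of its exposed points. Each point of $\cK$ is a convex combination of points of finitely many $\cK_k$, so the general case follows.
\end{proof}

\begin{prop}\label{up}
Let $\varphi\in C^1$ touch $\bar u$ from above at $z_0=(t_0,x_0)$, where $t_0>0$. Then $\partial_t\varphi(z_0)\le\Hb(\nabla\varphi(z_0))$.
\end{prop}
\begin{proof}
Write $(\mu_0,\theta)=D\varphi(z_0)$, and let $\mathbf p=(\mu,\theta)\in\cK$. Fix $N\ge1$. Then take $h$ small, $\eta=h/N$, and $\eps$ small along the subsequence. Let $W$ be given by Lemma \ref{plane}. By Proposition \ref{spike}, on $\eps\Ci\cap B_{2Nh}(x_0)$,
\begin{align*}
u_\eps(t_0-h,x)-\bar u(z_0)&\le-\mu_0h+\theta\cdot(x-x_0)+2\eta\\
&\le\eps W\big((t_0-h)/\eps,x/\eps\big)+(\mu-\mu_0)h+3\eta .
\end{align*}

On all of $\eps\Ci$, the first expression is at most $K(h+|x-x_0|)$ in absolute value, and the last is at least $-K(h+|x-x_0|)$. Here $K$ is independent of $h$ and $N$. For the first expression we use Proposition \ref{spike} when $|x-x_0|\le1$, and $|u_\eps-f|\le M_kt$ elsewhere.

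Apply Lemma \ref{loc}, with time $h/\eps$, at the points of $B_{1/4}(y_\eps)$. Averaging over this ball and letting $\eps\to0$ gives
\[
0\le(\mu-\mu_0)h+4h/N+C_KN^{1-\alpha'}h .
\]
Divide by $h$ and let $N\to\infty$ to get $\mu_0\le\mu$.
\end{proof}

\begin{proof}[Proof of \eqref{conv}]
Touching points exist, so Proposition \ref{up} shows that $\Hb>-\infty$ somewhere. Being convex and less than $+\infty$, the function $\Hb$ is finite and continuous.

By Proposition \ref{low}, mollification and Jensen's inequality, $\bar u$ is a viscosity supersolution. By Proposition \ref{up} it is a subsolution. Hence $\bar u$ is the unique Lipschitz solution with datum $f$, which is given by the Hopf--Lax formula. Proposition \ref{spike} now yields \eqref{conv} for $f\in\bigcup_k\cF_k$. Every uniformly continuous $f$ is a uniform limit of such functions, and $u_\eps$ and $\uh$ depend contractively on $f$.
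\end{proof}

\subsection{The variational formula}
Fix $\theta$ and let $\ell(x)=\theta\cdot x$. It\^o's formula gives $S_t\ell\le\ell+Ct(1+|\theta|^\alpha)$, so $\Hb(\theta)\le C(1+|\theta|^\alpha)$.

\smallskip\noindent{\it Step 1: a minimizer.} Let $w_T=T^{-1}\int_0^TS_t\ell\,dt$. By convexity, this is an $M$-supersolution with $M$ independent of $T$. The function $w_T-\ell$ is stationary. Since $S_hw_T\le T^{-1}\int_h^{T+h}S_t\ell\,dt$, Lemma \ref{weak} gives
\begin{equation}\label{wT}
\cL w_T+H(\cdot,\nabla w_T)\le T^{-1}(S_T\ell-\ell).
\end{equation}
By \eqref{conv}, the right side tends to $\Hb(\theta)$ uniformly on bounded subsets of $\Ci$.

By \eqref{en}, $\E_0\|\nabla w_T\|_a^\alpha$ is bounded. Mazur's lemma provides convex combinations $w^{(n)}$ of $\{w_T:T\ge n\}$ whose gradients converge in this norm to a stationary field $\theta+G$. Along a subsequence, almost surely, $w^{(n)}$ converges modulo constants in $W^{1,\alpha}_{\rm loc}(\Ci)$ to a function $w=\ell+V$ with $\nabla V=G$. By \eqref{wT},
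\[
\cL w+H(\cdot,\nabla w)\le\Hb(\theta).
\]

The envelopes $\hat w^{(n)}$ converge pointwise, modulo the same constants, to $\hat w$. Each $\hat w^{(n)}-\ell$ is stationary and Lipschitz, so its increments have mean zero, as one sees by truncation. By bounded convergence, the increments of $\hat w-\ell$ also have mean zero. Lemma \ref{shape}, applied to the increments of $\hat w$, gives $\hat w=\ell+o(|x|)$. The lower bound of Proposition \ref{env} passes to the limit almost everywhere. Hence $G\in\mathcal G$.

The proofs of \eqref{en} and Lemma \ref{avg} use the differential inequality only on the supports of the cutoffs. So \eqref{wT} gives
\[
|\bar w(y)-\bar w(y')|\le C(1+\Hb(\theta)_+)^{1/\alpha}\D(y,y').
\]
Take $y\in\mathsf A$ and let $y'\to\infty$ in the direction $\theta$. We obtain $|\theta|\le C(1+\Hb(\theta)_+)^{1/\alpha}$, which gives the lower bound on $\Hb$ in Theorem \ref{main}.

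\smallskip\noindent{\it Step 2: minimality.} Let $G\in\mathcal G$ have potential $V$, and suppose that $w=\ell+V$ satisfies $\cL w+H(\cdot,\nabla w)\le\mu$. For each constant vector $q$,
\[
\cL w+\langle q,\nabla w\rangle_a\le\mu+L(\cdot,q).
\]
This is a linear inequality with locally Lipschitz, locally uniformly elliptic coefficients. By the Riesz decomposition, $w$ is locally the sum of a continuous function and the Green potential of a positive measure. Replace $w$ by its essential lower limit. It then satisfies Dynkin's inequality up to the exit time from any compact subset of $\Ci$.

Since $w\ge-C(1+|x|)$, Fatou's lemma removes the stopping. Iterating over the time intervals of a simple control, we get $S_tg\le w+\mu t$ for every continuous $g\le w$ of linear growth. Take $g=\ell-\eta|x|-C_\eta$ and a point at which $w$ is finite. Then \eqref{conv} gives $\sup_y[\theta\cdot y-\eta|y|-\mathcal I(y)]\le\mu$. Letting $\eta\to0$ yields $\Hb(\theta)\le\mu$. This proves \eqref{var} and completes the proof of Theorem \ref{main}.\qed

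\section{The geometric condition}\label{s:geo}

For centres with $|y-y'|<1$, let $r(y,y')=\frac12(1-|y-y'|^2)^{1/2}$ be the radius of the neck between their balls. Let $z$ be the point of the segment $[y,y']$ at distance $s$ from its midpoint. The ball around $z$ whose boundary contains the rim of the neck lies in the union of the two balls. Thus
\begin{equation}\label{neck}
\varrho(z)\ge\sqrt{r(y,y')^2+s^2}.
\end{equation}

We also use the regularized distance $\xi_0$ of \cite{Li}, defined by $\xi_0(x)=\int\varrho(x+\frac14\xi_0(x)z)\rho(z)\,dz$ for a mollifier $\rho$ supported in $B_1$. It is stationary, smooth in $\Ci$ and comparable to $\varrho$. It satisfies $|\nabla\xi_0|+\varrho|D^2\xi_0|\le C$, and it equals $\frac12$ at points of $\Ci$ at distance at least one from the boundary.

\subsection{Proof of Corollary \ref{iff}}
Since $\nu<1$, \eqref{neck} shows that each step of a chain has bounded $\D$-length. Given a path between two centres, take a shortest chain between them among the balls that meet the path. Non-consecutive balls of this chain are disjoint, so the number of steps is at most $C(1+\text{length})$. Hence $\D\le C(1+d_\omega)$ between centres, and linear growth of $d_\omega$ implies (G).

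Conversely, suppose that the problem homogenizes uniformly. Fix a centre $y$ and let $m(r)=\sup_{\Ci\cap B_r}d_\omega(y,\cdot)<\infty$. For $K,r\ge1$ put
\[
w=-\min\{(d_\omega(y,\cdot)-m(r))_+,Kr\}.
\]
This function is locally $1$-Lipschitz. Mollifying at scale $\xi_0/4$ gives a bounded $\psi$ with $|\psi-w|+|\nabla\psi|+\varrho|D^2\psi|\le C$. Since $|a|\le C\varrho$, we have $\cL\psi+H(\cdot,\nabla\psi)\le C$. It\^o's formula then gives $S_rw\le w+Cr$, with $C$ independent of $K$ and $r$.

For $f=-K\min\{|x|,1\}$ we have $w\ge f_{1/r}$ and $\uh(1,x)\ge-\mathcal I(-x)$. By \eqref{conv}, $w\ge-C'r$ on $\Ci\cap B_{2r}$ for large $r$, with $C'$ independent of $K$. Choosing $K>C'$ gives $m(2r)\le m(r)+C'r$ for large $r$. Hence $m(r)=O(r)$.\qed

\subsection{The Boolean model}
We use two known results.

First, by \cite[Lemmas 3.3 and 3.4]{YCG}, restated in \cite{DG}, the following holds in the Boolean model. For large $r$, the ball $B_r$ contains no centre with probability at most $e^{-cr^{d-1}}$. Under the two-point Palm law at $y,y'$, the probability that these points are connected but at graph distance at least $t$ is at most $e^{-ct}$, for $t\ge C|y-y'|$.

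Second, consider stationary ergodic edge weights on $\Z^d$ with $\int_0^\infty\P(\text{weight}>t)^{1/d}dt<\infty$. Then the first-passage time from $0$ to $z$ is almost surely $O(|z|)$ \cite{Bo}; see also \cite{Bj}.

\begin{prop}\label{bool}
In the Boolean model, (G) holds if $\E\Lambda(0)^q<\infty$ and $\dfrac1q+\dfrac{(\nu-1)_+}2<\dfrac1d$.
\end{prop}
\begin{proof}
Let $\pi(z)$ be the centre nearest to $z$, and let $\mathcal N$ be the set of centres in the ball of radius $|\pi(0)|+d+2$ around the origin. Let $\mathcal R$ be the least integer such that any two points of $\mathcal N$ are joined by a chain in $B_{\mathcal R}$ with at most $\mathcal R$ steps. The first result above and Mecke's formula give $\P(\mathcal R>n)\le Ce^{-cn}$.

Put $\mathsf T=\max_{y,y'\in\mathcal N}\D(y,y')$. Let $\Phi_n$ be the maximum of $\int_{[y,y']}\varrho^{-\nu}$ over pairs of centres in $B_n$ with $|y-y'|<1$. Then
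\[
\mathsf T\le\mathcal R\,\Phi_{\mathcal R}\sup_{B_{\mathcal R}}\Lambda .
\]
By \eqref{neck}, each of these integrals is at most $C$, $C|\log r|$ or $Cr^{1-\nu}$, according as $\nu<1$, $\nu=1$ or $\nu>1$. The expected number of pairs in $B_n$ with $r\le t$ is at most $Cn^dt^2$. Hence $\|\Phi_n\|_{L^s}$ grows polynomially in $n$ whenever $s(\nu-1)_+<2$. So does $\|\sup_{B_n}\Lambda\|_{L^q}$, by a covering argument. Summing over the values of $\mathcal R$ and using H\"older's inequality, we find $\mathsf T\in L^p$ for some $p>d$.

For neighbours $z,z'\in\Z^d$ we have $\D(\pi(z),\pi(z'))\le\mathsf T(\tau_z\omega)$. The second result above gives $\D(\pi(0),\pi(z))=O(|z|)$. A centre in $z+[0,1]^d$ is within $\D$-distance $\mathsf T(\tau_z\omega)$ of $\pi(z)$, and this is $O(|z|)$ by Borel--Cantelli.
\end{proof}

This proves Theorem \ref{moment}(a). For $\beta=1$ and bounded $\Lambda$, the condition becomes $\nu=\alpha'/2<1+2/d$, that is, $\alpha>\frac{2d+4}{d+4}$. So the implication (ii)$\Rightarrow$(i) in Theorem \ref{range} is proved except at one point.

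\subsection{The endpoint in dimension two}
Let $d=2$, $\alpha=4/3$ and $\beta=1$, with $\Lambda$ bounded. Then $\alpha'=4$. In the proof of Lemma \ref{avg}, use the cutoff
\[
\phi(x)=\min\{1,\ \log_+(1/|x-z|)/|\log\varrho(z)|\}.
\]
Where $\nabla\phi\neq0$ we have $\varrho(x)\le2|x-z|$, so $\int\Theta\le CM|\log\varrho(z)|^{-3}$. By \eqref{en}, the mean of $|\nabla w|$ over $B_{\varrho(z)/2}(z)$ is at most $CM^{3/4}\varrho(z)^{-2}|\log\varrho(z)|^{-9/4}$.

Thus Lemma \ref{avg} holds when $\D$ is defined with the weight $\varrho^{-2}|\log\varrho|^{-9/4}$. The proof of Theorem \ref{main} uses only that lemma, (G), and the fact that the weight is at least $c\Lambda$. It therefore suffices to check (G) for the new weight.

By \eqref{neck}, a step of a chain now has length at most $Cr^{-1}|\log r|^{-9/4}$. Let $t$ be large and let $n=C\log t$, so that $\P(\mathcal R>n)\le t^{-3}$. Some step in $B_n$ is longer than $t$ with probability at most $Cn^2t^{-2}(\log t)^{-9/2}$. Two distinct steps in $B_n$ are longer than $t^{3/4}$ with probability at most $Cn^4t^{-3}$. Outside these three events, $\mathsf T\le t+nt^{3/4}\le2t$. Hence
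\[
\P(\mathsf T>2t)\le Ct^{-2}(\log t)^{-5/2}.
\]
The square root of this bound is integrable at infinity, so the last paragraph of the proof of Proposition \ref{bool} applies.\qed

\section{Counterexamples}\label{s:cex}

We work in the Boolean model. Let $L_0(x,q)=c_\alpha\|q\|_a^{\alpha'}$ be the Lagrangian of the Hamiltonian $\|p\|_a^\alpha$.

\subsection{Narrow necks: proof of (i)$\Rightarrow$(ii) in Theorem \ref{range}}
Suppose that $d\ge3$ and $\alpha\le\frac{2d+4}{d+4}$, or that $d=2$ and $\alpha<\frac43$.

\smallskip\noindent{\it Step 1: leaves.} Call a centre $y$ a \emph{leaf} if exactly one other centre $y'$ lies in $B_1(y)$, and write $r=r(y,y')$. We claim that almost surely
\begin{equation}\label{leaf}
\liminf_{|y|\to\infty,\ y\text{ a leaf}}|y|^dr^2=0 .
\end{equation}
Fix a small $\eta>0$, and let $N$ count the leaves in $B_n$ with $r^2\le\eta n^{-d}$. Take two points $y,y'$ at distance just below one. With probability bounded below, $B_1(y)$ contains no further Poisson point and $y'$ is connected to infinity. This follows by deleting and inserting finitely many points.

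Mecke's formula thus gives $\E N\ge c\eta$. Counting narrow necks gives $\E N^2\le C\eta$. Hence $\P(N\ge1)\ge c'\eta$ for all large $n$, and the lower limit in \eqref{leaf} is at most $\eta$ with positive probability. This event is translation invariant, so \eqref{leaf} follows.

\smallskip\noindent{\it Step 2: the coefficients.} For a leaf $y$, let $m$ be the point of $\partial B_{1/2}(y)$ nearest to $y'$. The part of this sphere that lies in $\Ci$ is contained in $B_{2r}(m)$. Hence $\varrho$ is comparable to $\frac14-|x-y|^2$ on $B_{1/2}(y)\setminus B_{4r}(m)$.

Let $a=\xi\,\Id$, where $\xi=\xi_0$ except in the balls of leaves. In such a ball, use a smooth cutoff to pass from $\xi_0$ on $B_{4r}(m)$ to $\frac14-|x-y|^2$ outside $B_{5r}(m)$. Both functions are $O(r)$ in the transition region. So $\xi$ is Lipschitz and comparable to $\varrho$, and (A) holds. Take $f=0$ and
\[
H=\|p\|_a^\alpha+Q(x),\qquad Q=K_0\min\{1,(\dist(x,\partial\Ci)-1)_+\}.
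\]
Note that $Q=0$ in the balls of leaves.

The cluster contains some ball $B_5(x_1)$. Apply Lemma \ref{weak} to $S_t0$ with test function $\phi^{\alpha'}$, where $\phi$ is a fixed cutoff in $B_1(x_1)$. Young's inequality gives
\[
\frac d{dt}\int\phi^{\alpha'}S_t0\ge(K_0-C_0)\int\phi^{\alpha'},
\]
with $C_0$ deterministic and independent of $K_0$. Choose $K_0=C_0+1$. Then $\sup_{B_1(x_1)}S_t0\ge t$ for all $t$.

\smallskip\noindent{\it Step 3: a barrier.} Put $s=|x-m|$. In $B_{1/2}(y)\setminus B_{5r}(m)$ we have $\xi\le s\le1$, $\nabla\xi\cdot\nabla s=(\xi-s^2)/s$ and $\cL\xi=1-(2d+4)\xi$. Consequently
\[
\cL s^{-k}=-k(d-1-k)\,\xi s^{-k-2}+ks^{-k},\qquad\cL(\xi s^{-j-1})=s^{-j-1}+O(\xi s^{-j-2}).
\]
Let $k=2/d$, so that $k\le d-1$. For $d\ge3$ let $j=k$. For $d=2$ choose $j\in(0,1)$ with $j+1\ge3\alpha/2$. In both cases
\[
j<d-1,\qquad j\le k<j+1,\qquad(k+\tfrac12)\alpha\le j+1 .
\]
The last inequality is where the assumption on $\alpha$ is used. For small $\eta>0$, the function $\Psi=s^{-k}+s^{-j}-\eta\xi s^{-j-1}$ satisfies
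\[
\Psi\ge s^{-k},\qquad\cL\Psi\le-\tfrac\eta2s^{-j-1}+C,\qquad\|\nabla\Psi\|_a^\alpha\le Cs^{-(k+1/2)\alpha}\le Cs^{-j-1}.
\]
Since $\alpha>1$, for a small $\eta_1>0$ we get $\cL(\eta_1\Psi)+\|\nabla(\eta_1\Psi)\|_a^\alpha\le C$.

Let $J=\eta_1(6r)^{-2/d}$. Let $F$ be smooth, concave and nondecreasing, equal to the identity on $[0,J/2]$ and constant on $[J,\infty)$. The function $\psi=F(\eta_1\Psi)$ is constant where $s\le6r$. Extend it by this constant to the rest of $\Ci$. Then $\psi$ is smooth, bounded and nonnegative, and $\cL\psi+\|\nabla\psi\|_a^\alpha\le C$. Moreover $\psi(y)\le C$, while $\psi\ge J/2$ outside $B_{1/2}(y)$.

\smallskip\noindent{\it Step 4: conclusion.} Start the process at $y$, let $t\ge1$, and write $I=E\int_0^tL_0$. It\^o's formula gives $P(X_v\notin B_{1/2}(y))\le2(Ct+I)/J$ for $v\le t$. If $t\le J/(2K_0)$, it follows that
\[
S_t0(y)\le\sup_{I\ge0}\big[2K_0t(Ct+I)/J-I\big]\le Ct^2/J .
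\]
By \eqref{leaf}, there are leaves with $|y|\to\infty$ and $J/|y|\to\infty$. For $\eps=(|y|J)^{-1/2}$ we have $\eps y\to0$ and $\limsup u_\eps(1,\eps y)\le0$. On the other hand, Step 2 gives $\sup_{B_\eps(\eps x_1)}u_\eps(1,\cdot)\ge1$. So $u_\eps(1,\cdot)$ has no continuous uniform limit near the origin.\qed

\subsection{Slow pockets: proof of Theorem \ref{moment}(b)}
Let $\alpha>2$ and $\beta=1$, so that $\nu<1$. Let $R_k=\exp(k^2+10)$. We choose a large constant $K$ first, and then a rapidly increasing sequence $n_k$.

\smallskip\noindent{\it Step 1: the sites.} The centres $y$ with $B_{R_k+20}(y)\subset\Ci$ have positive intensity. Select a maximal $n_k$-separated subset of them, measurably and equivariantly. This is possible because locally finite Borel graphs have Borel maximal independent sets \cite{KST}.

Call the selected points \emph{sites of level $k$}, and call $B_{R_k+20}(y)$ the \emph{zone} of the site $y$. Sites of level $k$ have intensity at most $Cn_k^{-d}$. Discard every site whose zone meets a zone of higher level. If $n_k$ grows fast enough, the Borel--Cantelli lemma and the ergodic theorem give the following, almost surely.
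\begin{itemize}
\item The remaining zones are disjoint and locally finite.
\item For large $k$, there is a site $y_k$ of level $k$ in $B_{2n_k}$, and no zone of higher level meets $B_{2k^2n_k}$.
\item In every large ball around the origin, at least half of $\Ci$ lies at distance at least $5$ from all zones.
\end{itemize}

\smallskip\noindent{\it Step 2: the coefficients.} Let $\chi$ increase smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. In the zone of a site $y$ of level $k$, put $s=|x-y|$ and
\begin{gather*}
\ell_k(s)=\frac{n_k}{\sqrt{1+s^2}\,\log R_k},\qquad\mu=\chi(s-R_k)+\frac{1-\chi(s-R_k)}{\ell_k(s)},\\
h=K\int_s^\infty\chi(v-1)\chi(R_k-v)\,\ell_k(v)\,dv .
\end{gather*}
Outside the zones let $\mu=1$ and $h=0$. Define
\[
a=\xi_0\mu^2\,\Id,\qquad H=\|p+\nabla h\|_a^\alpha+\cL h .
\]
For large $n_k$, the fields $a$ and $\mu$ are Lipschitz with constants independent of $K$. The field $\sqrt a\,\nabla h$ is bounded and Lipschitz, with constants $CK$. Both $\cL h$ and its gradient are $O(KR_k\log R_k/n_k)$ in the zone, and we make them at most $\frac1{10}$. On $B_1(y)$, the function $h$ takes its maximal value in the zone, which lies in $[Kn_k/2,2Kn_k]$.

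We have $\Lambda\le C\ell_k(s)$ for $s\le R_k+7$, and $\Lambda\le C$ away from these balls. Hence
\[
\E\Lambda(0)^d\le C+C\sum_kn_k^{-d}\int_0^{R_k+7}\ell_k(s)^ds^{d-1}ds\le C+C\sum_k(\log R_k)^{1-d}<\infty .
\]
Thus (A), (H) and (E) hold.

Mecke's formula gives $\P(0<\varrho(0)<r)\le Cr$. So the Lipschitz function $\xi=\xi_0\mu^2$ has finite negative moments of every order less than one under $\P_0$. As $\alpha>2$, the Hamiltonian $H$ vanishes off $\Ci$ and satisfies $|H(x,p)-H(x',p)|\le C(1+|p|^\alpha)|x-x'|$. This gives (A1), (A2), (H1) and (H2) of \cite{BMM}.

The Lagrangian is $L=L_0-\langle q,\nabla h\rangle_a-\cL h$. By It\^o's formula,
\begin{equation}\label{gauge}
u(t,x):=S_t0(x)=\sup_cE\Big[h(X_t)-h(x)-\int_0^tL_0\Big].
\end{equation}

\smallskip\noindent{\it Step 3: scales with no gain.} Let $t=kn_k$ and $x\in\Ci\cap B_t$. Taking $c=0$ in \eqref{gauge} gives $u(t,x)\ge-2Kn_k$.

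Now take a control that is optimal up to an error $1$, and let $\tau$ be the exit time from $B_{kt}(x)$. By Lemma \ref{loc} and \eqref{mom}, $I_t\le C_Kt$ and $P(\tau<t)\le C_K/k$. Up to time $\tau$ we have $h\le2Kn_k$. It\^o's formula and H\"older's inequality give
\[
E\,h(X_t)\le2Kn_k+C_KE\Big[1_{\{\tau<t\}}\int_0^t(1+\|c\|_a)\Big]\le2Kn_k+C_Ktk^{-1/\alpha}.
\]
Hence $u_\eps(1,\cdot)\to0$ uniformly on $D(\eps,1)$ along $\eps=1/(kn_k)$.

\smallskip\noindent{\it Step 4: scales with a gain.} Let $h_*$ be the part of $h$ in the zone of $y_k$, and let $t=h(y_k)$. Let $S^0$ be the semigroup for the Hamiltonian $\|p\|_a^\alpha$. We have $0\le S^0_vh_*\le t$ for all $v$. By convexity,
\[
w=\frac1t\int_0^tS^0_vh_*\,dv
\]
is therefore a $1$-supersolution for $S^0$. The control $c=0$ gives $S^0_vh_*\ge h_*-v/10$. Hence $\bar w(y_k)\ge0.9\,t$ and $S^0_th_*\ge w-0.1\,t$.

Let $y\in B_{2n_k}$ be a centre outside all zones. We claim that $\D(y,y_k)\le Cn_k$ for large $k$, with $C$ deterministic and independent of $K$. By Proposition \ref{bool} with bounded $\Lambda$, and ergodicity, there is a path from $y$ to $y_k$ with $\int\varrho^{-\nu}\le Cn_k$. Whenever it enters the ball of radius $R_j+10$ around another site of level $j$, reroute it along the boundary sphere. There $\Lambda\le C$ and $\varrho=\frac12$, and an arc is at most $\pi/2$ times as long as its chord. In the zone of $y_k$, finish along a radius, at cost $C\int_0^{R_k+10}\ell_k\le Cn_k$. This proves the claim.

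Now let $x\in\Ci\cap B_{n_k}$ be at distance at least $5$ from all zones. Lemmas \ref{avg} and \ref{dg}, which do not use (G), give $w(x)\ge0.9\,t-Cn_k$. Since $h\ge h_*$ and $h(x)=0$, formula \eqref{gauge} yields
\[
u(t,x)\ge S^0_th_*(x)\ge0.8\,t-Cn_k\ge t/2 ,
\]
provided $K$ was chosen large enough. Along $\eps=1/h(y_k)$ we thus have $u_\eps(1,\cdot)\ge\frac12$ on at least half of $D(\eps,1/(2K))$.

By the ergodic theorem, $\eps\Ci$ is asymptotically equidistributed with positive density. Step 3 therefore forces any $L^1$ limit to vanish, and Step 4 excludes the limit zero.\qed

\end{document}
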